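\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\title{A Geometric Characterisation of Finite Type\\ Laurent Phenomenon Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the Laurent phenomenon algebras of finite type without reference to seeds or mutations. Over $\CC$, and with frozen variables inverted, they are exactly the factorial coordinate rings of maximal log Calabi--Yau varieties which have no nonzero degree function. The main step is a rationality criterion, which finds an open torus in such a variety by means of the minimal model program. We also prove that an affine log Calabi--Yau variety containing a torus has a Zariski dense set of affine lines if and only if its Cox ring has infinite type.
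\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about the following question. Given an affine variety, how can one tell whether its coordinate ring is a Laurent phenomenon algebra of finite type?

{\bf Laurent phenomenon algebras of finite type.}
The \emph{Laurent phenomenon algebras} (LPAs) of Lam and Pylyavskyy \cite{lp} are built from seeds whose exchange polynomials need not be binomials. Finite type cluster algebras are classified by Dynkin diagrams \cite{fz}, but finite type LPAs are far more varied. Rank two is treated in \cite{lp}. Daisey has shown that every linear seed has finite type \cite{d1}, and that there are $254$ exchange polytopes in rank three \cite{d2}. Daisey and Ducat \cite{dd} found a finite type structure on the Cayley plane.

All of these results begin with a seed. When the starting point is a variety, finding one is the main difficulty. It took a computer search for the Cayley plane, and it is the step at which the treatment of the Freudenthal variety in \cite[Section~6]{dd} stops.

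{\bf Tori in log Calabi--Yau varieties.}
Geometrically, a seed is an open torus in a log Calabi--Yau variety with maximal boundary \cite{ghk,corti}. The existence of such a torus is a standing assumption in much of mirror symmetry, for example in \cite{ky}, and varieties which have one are surveyed in \cite{mor}. It is a real restriction, since there are maximal log Calabi--Yau pairs on irrational threefolds \cite{kal}.

{\bf Affine lines.}
An \emph{affine line} in a variety $U$ is the image of a nonconstant morphism $\Aa^1\to U$. Affine lines on a log Calabi--Yau variety are the analogue of rational curves on a compact Calabi--Yau variety. The question of when there are infinitely many was studied for surfaces by Chen and Zhu \cite{cz}.

\subsection{Summary of the paper}

{\bf Main result.}
A \emph{degree function} on a domain $A$ is a map $\delta\colon A\setminus\{0\}\to\RR_{\geq0}$ with
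\[ \delta(fg)=\delta(f)+\delta(g),\qquad \delta(f+g)\leq\max(\delta(f),\delta(g)). \]
As in \cite{dd}, an LPA means the intersection of the Laurent rings of all its seeds. It has \emph{Laurent coefficients} if its coefficient ring is $\CC[a_1^{\pm1},\ldots,a_r^{\pm1}]$ for some $r\geq0$. Log Calabi--Yau varieties are allowed canonical singularities (Definition~\ref{def!lcy}). If such a variety $U$ contains an open torus $T$, then the divisors in $U\setminus T$ define a Cox ring $R(U,T)$. This is a graded LPA whose part of degree zero is $\CC[U]$ (Proposition~\ref{prop!seed}).

\begin{thm}\label{thm!main}
For a maximal affine log Calabi--Yau variety $U$, the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The ring $\CC[U]$ has no nonzero degree function.
\item[$(2)$] $U$ contains an open torus, and the affine lines are not Zariski dense in $U$.
\item[$(3)$] $U$ contains an open torus $T$, and the LPA $R(U,T)$ has finite type.
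\end{enumerate}
If $\CC[U]$ is factorial, they are also equivalent to each of the following.
\begin{enumerate}\itemsep=0pt
\item[$(4)$] $\CC[U]$ is an LPA of finite type with Laurent coefficients.
\item[$(5)$] The number of open tori in $U$ is finite and nonzero.
\end{enumerate}
Conversely, the spectrum of every finite type LPA with Laurent coefficients is a factorial maximal affine log Calabi--Yau variety, and its open tori are exactly its cluster tori.
\end{thm}

Condition $(1)$ mentions neither a torus nor a seed, and it is not obvious that it even forces $U$ to be rational. This is the content of our second theorem.

\begin{thm}\label{thm!torus}
Let $U$ be a maximal affine log Calabi--Yau variety. Suppose that along every boundary divisor some nonzero element of $\CC[U]$ vanishes. Then $U$ contains an open torus. In particular $U$ is rational.
\end{thm}

Thus, for Laurent coefficients, finite type is a property of the underlying $\CC$-algebra, and in finite type the algebra determines the clusters. We also show that finite type passes to log Calabi--Yau subvarieties which are not contained in a fixed hypersurface, that it survives specialisation of the coefficients, and that it implies a finiteness theorem for integer points.

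Theorem~\ref{thm!main} is a characterisation rather than a list of the finite types, and we do not settle the conjecture of \cite{dd} on the Freudenthal variety.

{\bf Relation to earlier work.}
We use two results of Fei \cite{f1,f2} on the ring structure of an LPA. Lemma~\ref{lem!cover} extends a leading exponent argument of Daisey \cite[Section~3]{d2} beyond rank three. Once a torus is given, the passage to a seed follows the approach of Gross, Hacking and Keel \cite{ghk}. The convexity argument of Section~\ref{sec!converse} is close to ideas of Cao \cite{cao} and Fei \cite{f2}. The construction of the torus rests on \cite{bchm} and on the characterisation of toric varieties in \cite{bmsz}.

{\bf Contents.}
\begin{itemize}\itemsep=0pt
\item[\S2] Laurent phenomenon algebras, and a test for finite type by vanishing functions.
\item[\S3] The construction of the torus, which proves Theorem~\ref{thm!torus}.
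\item[\S4] The seed attached to a torus.
\item[\S5] The proof of Theorem~\ref{thm!main}.
\item[\S6] Applications, and two questions.
\end{itemize}

\section{Laurent phenomenon algebras}

\subsection{Seeds and the LPA}

Let $S$ be a unique factorisation domain. A \emph{seed} of rank $n$ consists of a \emph{cluster} $x_1,\ldots,x_n$ of algebraically independent variables, and of irreducible \emph{exchange polynomials} $F_1,\ldots,F_n\in S[x_1,\ldots,x_n]$. We require that $F_i$ does not involve $x_i$ and is not divisible by any $x_j$.

Mutation at $i$ replaces $x_i$ by $x_i'=\widehat F_i/x_i$, where $\widehat F_i$ is $F_i$ divided by a certain monomial in the other variables. It also updates the exchange polynomials, by a rule \cite[Section~2]{lp} which we shall not need. The LPA is
\[ \cU=\bigcap S\big[y_1^{\pm1},\ldots,y_n^{\pm1}\big], \]
where $y_1,\ldots,y_n$ runs over the clusters obtained by repeated mutation. It contains every cluster variable \cite[Theorem~5.1]{lp}.

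We say that $\cU$ has \emph{finite type} if it has finitely many cluster variables up to units of $S$. Since a cluster determines its seed \cite[Theorem~3.1]{dl}, this is the same as having finitely many seeds up to equivalence.

\begin{thm}[Fei {\cite[Theorem~1.3]{f1}}, {\cite[Proposition~1.1]{f2}}]\label{thm!fei}
The following hold for any seed of $\cU$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] An element of $S[x_1^{\pm1},\ldots,x_n^{\pm1}]$ lies in $\cU$ if and only if, for all $i$ and all $j>0$, its coefficient of $x_i^{-j}$ is divisible by $F_i^j$.
\item[$(b)$] The ring $\cU$ is factorial, and $x_1,\ldots,x_n$ are pairwise non-associate primes.
\item[$(c)$] Inverting the $x_j$ with $j\neq i$ turns $\cU$ into $C_i[x_i,x_i']/(x_ix_i'-\widehat F_i)$, where $C_i=S[x_j^{\pm1}:j\neq i]$.
\end{enumerate}
\end{thm}

In particular $\cU^\times=S^\times$. Part $(c)$ also shows that the zero locus of a cluster variable is ruled by affine lines, in the following sense.

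\begin{lem}\label{lem!line}
For every cluster variable $y$ there are a field $k$ and a homomorphism $\varphi_y\colon\cU\to k[t]$ with kernel $(y)$, such that $\varphi_y(S)\subseteq k$ and $t\in\varphi_y(\cU)$.
\end{lem}

\begin{proof}
Choose a seed in which $y=x_i$. Modulo $x_i$, the ring in Theorem~\ref{thm!fei}$(c)$ becomes $(C_i/F_i)[x_i']$. Take $k=\Frac(C_i/F_i)$ and $t=x_i'$. The kernel is $(x_i)$ by Theorem~\ref{thm!fei}$(b)$.
\end{proof}

\subsection{Vanishing functions}

Let $L=S[z_1^{\pm1},\ldots,z_N^{\pm1}]$. A weight $w\in\RR^N$ defines the \emph{Gauss valuation}
\[ v_w\Big(\sum c_mz^m\Big)=\min\{\langle w,m\rangle : c_m\neq0\}. \]
For a fixed nonzero $f\in L$, the function $w\mapsto v_w(f)$ is continuous and concave.

\begin{defn}
Let $A\subseteq L$ be an $S$-subalgebra such that $L\subseteq A[1/f_0]$ for some nonzero $f_0\in A$. We say that $A$ has \emph{property} (V) if for every nonzero $w\in\RR^N$ there is a nonzero $f\in A$ with $v_w(f)>0$.
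\end{defn}

If $S=S_0[a_1^{\pm1},\ldots,a_r^{\pm1}]$, we can also regard the $a_j$ as Laurent variables over $S_0$. This does not affect (V), because for a weight which is nonzero on $a_j$ we can take $f=a_j^{\pm1}$.

The next lemma is a form of Runge's method.

\begin{lem}\label{lem!runge}
If $A$ has property {\rm(V)}, then there is a nonzero $f\in A$ for which the following holds. Let $\varphi\colon A\to\Lambda$ be a homomorphism to a field with a real valuation $\nu$. Suppose that
\[ \varphi(f)\neq0,\qquad \nu\geq0\ \text{ on }\ \varphi(S),\qquad \nu\leq0\ \text{ on }\ \varphi(A)\setminus\{0\}. \]
Then $\nu=0$ on $\varphi(A)\setminus\{0\}$.
\end{lem}

\begin{proof}
Since the unit sphere is compact, there are nonzero $f_1,\ldots,f_s\in A$ with $\max_jv_w(f_j)>0$ for every $w\neq0$. Put $f=f_0f_1\cdots f_s$.

As $\varphi(f_0)\neq0$, the map $\varphi$ extends to $L$. Let $w_i=\nu(\varphi(z_i))$, so that $\nu(\varphi(h))\geq v_w(h)$ for all $h\in L$. If $w\neq0$, then one of the nonzero elements $\varphi(f_j)$ has positive value, contrary to our assumption. Hence $w=0$, and $\nu\geq0$ on $\varphi(A)$.
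\end{proof}

\begin{cor}\label{cor!degree}
If $S=\CC$, then $A$ has property {\rm(V)} if and only if it has no nonzero degree function.
\end{cor}

\begin{proof}
If (V) fails at $w$, then $-v_w$ is a degree function. It is nonzero because $\Frac A=\Frac L$. Conversely, for a degree function $\delta$, the map $-\delta$ extends to a valuation of $\Frac A$ which is trivial on $\CC$. If (V) holds, then Lemma~\ref{lem!runge} gives $\delta=0$.
\end{proof}

\subsection{Finite type LPAs}

Write $S=S_0[a_1^{\pm1},\ldots,a_r^{\pm1}]$, where $r=0$ is allowed. A \emph{cluster monomial} is a product $a^cy^b$, where $y_1,\ldots,y_n$ is a cluster, $c\in\ZZ^r$ and $b\in\ZZ^n_{\geq0}$. Fix a total order on $\ZZ^{r+n}$ which is compatible with addition. Let $g(f)$ be the least exponent of a nonzero $f$, written as a Laurent polynomial in $a$ and the initial cluster.

\begin{lem}\label{lem!cover}
If $\cU$ has finite type, then every element of $\ZZ^{r+n}$ is the least exponent of a cluster monomial.
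\end{lem}

\begin{proof}
The map $g$ extends to a valuation of $\Frac\cU$. We claim that, for every cluster, the vectors $g(a_j)$ and $g(y_i)$ form a basis of $\ZZ^{r+n}$. This holds for the initial cluster. If it holds for some cluster, then distinct Laurent monomials in $a$ and $y$ have distinct values. The value of the $i$th exchange Laurent polynomial is therefore the value of one of its monomials, and so
\begin{equation}\label{eq!wall}
g(y_i')\in-g(y_i)+\sum_j\ZZ\, g(a_j)+\sum_{l\neq i}\ZZ\, g(y_l).
\end{equation}
This proves the claim.

Attach to each cluster the cone $\sum\RR\, g(a_j)+\sum\RR_{\geq0}\,g(y_i)$. There are finitely many of these cones, so their union is closed. By \eqref{eq!wall}, each facet of a cone is also a facet of a cone on the opposite side. Hence the boundary of the union lies in the faces of codimension at least two. These do not disconnect $\RR^{r+n}$, so the cones cover $\RR^{r+n}$. By the claim, the lattice points in a cone are the least exponents of the monomials in its cluster.
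\end{proof}

\begin{prop}\label{prop!finite}
An LPA $\cU\subseteq S[x_1^{\pm1},\ldots,x_n^{\pm1}]$ has finite type if and only if it has property {\rm(V)}. In that case we can take $f$ in Lemma~{\rm\ref{lem!runge}} to be the product of the cluster variables.
\end{prop}

\begin{proof}
Suppose that $\cU$ has finite type, and let $w\neq0$. Take $r=0$, and choose an order which refines the ordering by $\langle w,\cdot\rangle$. Then $v_w(h)=\langle w,g(h)\rangle$ for all nonzero $h$. By Lemma~\ref{lem!cover} some cluster monomial has $v_w>0$, and hence so does some cluster variable. This proves (V). It also proves the last assertion, since we can take $f_0=x_1\cdots x_n$.

Conversely, suppose that (V) holds, and take $f$ as in Lemma~\ref{lem!runge}. For a cluster variable $y$, consider $\varphi_y\colon\cU\to k(t)$ with the valuation $\nu=-\deg_t$. This valuation is nonpositive on the nonzero elements of the image, and $\nu(t)\neq0$. Therefore $\varphi_y(f)=0$. So every cluster variable is a prime factor of $f$ in the factorial ring $\cU$, and there are finitely many up to units.
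\end{proof}

\section{Finding a torus}

\subsection{Log Calabi--Yau varieties}

Varieties are defined over $\CC$. A \emph{divisor of $\CC(U)$} is a prime divisor on a normal variety birational to $U$, and we identify it with its valuation.

\begin{defn}\label{def!lcy}
An \emph{affine log Calabi--Yau variety} is a normal affine variety $U$ with canonical singularities, whose canonical sheaf has a generator $\Omega$ such that
\begin{enumerate}\itemsep=0pt
\item[(i)] $\Omega$ has at most a simple pole along every divisor of $\CC(U)$, and
\item[(ii)] if $h\in\CC[U]$ and $h\Omega^{\otimes m}$ has a pole of order at most $m$ along every divisor of $\CC(U)$, then $h$ is constant.
\end{enumerate}
A \emph{boundary divisor} is a divisor of $\CC(U)$ along which $\Omega$ has a pole. We call $U$ \emph{maximal} if, on some smooth birational model, $N=\dim U$ boundary divisors meet transversally at a point.
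\end{defn}

Condition (ii) says that the smooth locus $U_{\rm reg}$ has log Kodaira dimension zero. An example is the complement of a log canonical anticanonical divisor in a Fano manifold. A weighted blowup of a transverse intersection of boundary divisors produces another boundary divisor.

Put $A=\CC[U]$. A \emph{model} of $U$ is a projective $\QQ$-factorial dlt pair $(X,D)$, with $X$ birational to $U$, such that
\begin{itemize}\itemsep=0pt
\item $\ddiv_X\Omega=-D$,
\item $X\setminus D$ and $U$ are isomorphic in codimension one, and
\item $X$ is a Mori dream space.
\end{itemize}
The second condition gives $\CC[X\setminus D]=A$.

\begin{lem}\label{lem!model}
Any finite set of boundary divisors occurs among the components of $D$ for some model $(X,D)$.
\end{lem}

\begin{proof}
Let $\overline U$ be a normal projective compactification whose boundary is the support of an effective ample divisor $H$. As $U$ is canonical, every boundary divisor has its centre in $H$. By blowing up centres outside $U_{\rm reg}$, we obtain a resolution $\pi\colon Y\to\overline U$ on which the given divisors appear, and on which $B=Y\setminus U_{\rm reg}$ is a simple normal crossing divisor.

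Write $B=B_0+B_1$, where $B_0$ is the polar divisor of $\Omega$. There is a $\pi$-ample divisor supported on $B$. Adding a large multiple of $\pi^*H$ gives an ample divisor $M$ which is supported on $B$ and has positive coefficients along $B_0$.

Put $\Gamma=B_0+\frac12B_1$. Then $K_Y+\Gamma\sim_\QQ G:=\ddiv\Omega+\Gamma$. The divisor $G$ is effective with support $B_1$, and it has Iitaka dimension zero by (ii). For a small rational $\epsilon>0$ and a general effective $M'\sim_\QQ M$, the divisor
\[ \Delta=\Gamma-\epsilon M+\epsilon M'\sim_\QQ\Gamma \]
is big, and $(Y,\Delta)$ is klt.

By \cite{bchm}, a $(K_Y+\Delta)$-minimal model program ends with a $\QQ$-factorial variety $X$ on which the image of $G$ is semiample. This image is effective of Iitaka dimension zero, so it is zero. Only components of $G$ can be contracted, so the contracted divisors are exactly the components of $B_1$. The program is also a $(K_Y+\Gamma)$-program. Hence $(X,D)$ is dlt, where $D$ is the image of $B_0$.

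Finally, the image $\Delta_X$ of $\Delta$ is big, the pair $(X,\Delta_X)$ is klt, and $K_X+\Delta_X\sim_\QQ0$. So $X$ is of Fano type, and it is a Mori dream space by \cite[Corollary~1.3.2]{bchm}.
\end{proof}

\subsection{Rigid divisors}

Deleting a hypersurface from $U$ usually destroys condition (ii). The next result shows that a function which vanishes along a boundary divisor can always be replaced by one whose zero locus may be deleted.

\begin{prop}\label{prop!rigid}
Let $U$ be maximal and let $v$ be a boundary divisor. Suppose that $v(f)>0$ for some nonzero $f\in A$. Then there is a nonzero $g\in A$ with $v(g)>0$ such that $\Spec A[1/g]$ is a maximal affine log Calabi--Yau variety.
\end{prop}

\begin{proof}
For a model $(X,D)$ and a nonzero $g\in A$, let $E_g$ be the part of $\ddiv_Xg$ which is not supported on $D$. It is effective, and
\begin{equation}\label{eq!sections}
H^0(X,mE_g)=\{h\in\CC(U): g^mh\in A \text{ and } h \text{ has no pole along } D\}.
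\end{equation}
The union of these spaces over all $m\geq0$ is a ring. Let $K(X,g)$ be its fraction field. Among all pairs $(X,g)$ for which $v$ is a component of $D$ and $v(g)>0$, choose one which minimises the transcendence degree of $K(X,g)$. We claim that $K(X,g)=\CC$. Suppose not.

{\bf A boundary divisor which is nontrivial on $K(X,g)$.}
Take a point at which $N$ boundary divisors meet transversally, and the monomial valuation there with positive weights that are linearly independent over $\QQ$. Its residue field is $\CC$. It therefore takes a nonzero value on some element of $K(X,g)^\times$. This value depends continuously on the weights, so it stays nonzero for nearby rational weights. We obtain a boundary divisor $u$ which is nontrivial on $K(X,g)$.

Let $(X',D')$ be a model on which $u$ and all the components of $D$ appear. By \eqref{eq!sections} we have $K(X',g)\subseteq K(X,g)$, and this extension is algebraic by minimality. So $u$ is nontrivial on $K(X',g)$.

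{\bf A section with maximal vanishing along $u$.}
Let $D_u$ be the component of $D'$ which corresponds to $u$. Since $X'$ is a Mori dream space, there is a largest $\tau\in\QQ_{\geq0}$ for which $E_g-\tau D_u$ is $\QQ$-linearly equivalent to an effective divisor. Thus $u\leq l\tau$ on the nonzero elements of $H^0(X',lE_g)$ for every $l$, and there are $m\geq1$ and $h\in H^0(X',mE_g)$ with $u(h)=m\tau$.

Put $g'=g^mh\in A$. Then $v(g')\geq mv(g)>0$. If $s\in H^0(X',lE_{g'})$ is nonzero, then $sh^l\in H^0(X',lmE_g)$ by \eqref{eq!sections}. It follows that $s\in K(X',g)$ and that $u(s)\leq0$. Since $s$ has no pole along $D'$, we get $u(s)=0$.

So $K(X',g')$ is a subfield of $K(X',g)$ on which $u$ is trivial. A valuation which is trivial on a field is trivial on its algebraic extensions. Hence $K(X',g')$ has smaller transcendence degree than $K(X',g)$. This contradicts minimality, and proves the claim.

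{\bf Conclusion.}
Suppose that $h\in A[1/g]$, and that $h\Omega^{\otimes m}$ has poles of order at most $m$. Then $h$ has no pole along $D$, so $h\in K(X,g)=\CC$. This is condition (ii) for $\Spec A[1/g]$. All the other conditions are inherited from $U$.
\end{proof}

\subsection{The torus}

On a model, taking divisors embeds $A^\times/\CC^\times$ into the group of divisors supported on $D$. So $A^\times/\CC^\times$ is a free abelian group of finite rank, which we denote by $r(U)$.

\begin{lem}\label{lem!units}
Let $U$ be an affine log Calabi--Yau variety of dimension $N$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $r(U)<N$, then there is a boundary divisor $v$ with $v(a)=0$ for all $a\in A^\times$.
\item[$(b)$] If $r(U)\geq N$, then $U$ is a torus.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a model $(X,D)$.

$(a)$ The field $\CC(A^\times)$ has transcendence degree less than $N$, so some $f\in A$ is transcendental over it. Choose a divisorial valuation $\nu$ of $\CC(U)$ which is trivial on $\CC(A^\times)$ and has $\nu(f)<0$. Its centre on $X$ lies in $D$, because $f$ is regular on $X\setminus D$. Let $D_1,\ldots,D_l$ be the components which contain the centre. They are $\QQ$-Cartier, so we have positive rational numbers $\alpha_i=\nu(D_i)$.

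Let $Z$ be a component of $D_1\cap\cdots\cap D_l$ which contains the centre. No other component of $D$ contains $Z$. Since $(X,D)$ is dlt, it has simple normal crossings at the generic point of $Z$ \cite[Theorem~4.16]{kol}. The monomial valuation $v$ at this point with weights $\alpha_i$ is a multiple of a boundary divisor. For a unit $a$ with $\ddiv_Xa=\sum b_iD_i$, we have
\[ v(a)=\sum_{i\leq l}b_i\alpha_i=\nu(a)=0. \]

$(b)$ We use the following case of \cite[Theorem~1.2]{bmsz}. Let $(X,D)$ be a projective log canonical pair with $D$ reduced and $K_X+D\sim0$. Suppose that $D$ has $d$ components, whose span modulo algebraic equivalence has rank $\rho$. If $\dim X+\rho-d<1$, then $X$ is toric with toric boundary $D$.

In our case the units give $r(U)$ independent relations between the components, so $\rho\leq d-N$. Hence $X\setminus D$ is a torus, and $A$ is its coordinate ring.
\end{proof}

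\begin{proof}[Proof of Theorem~\ref{thm!torus}]
If $r(U)<N$, take $v$ as in Lemma~\ref{lem!units}$(a)$ and $g$ as in Proposition~\ref{prop!rigid}. The open subset $U'=\Spec A[1/g]$ is a maximal affine log Calabi--Yau variety with the same boundary divisors as $U$. So it satisfies the hypothesis of the theorem. As $v$ is zero on $A^\times$ and $v(g)>0$, we have $r(U')>r(U)$. After at most $N$ such steps we reach a torus, by Lemma~\ref{lem!units}$(b)$.
\end{proof}

\section{Finding an initial seed}

Let $T\subseteq U$ be an open torus in an affine log Calabi--Yau variety, with coordinates $z_1,\ldots,z_N$. By condition (i), $\Omega$ is a constant multiple of $d\log z_1\wedge\cdots\wedge d\log z_N$. Since $T$ is affine, its complement is a union of prime divisors $E_1,\ldots,E_n$.

{\bf The divisors outside the torus.}
Let $E$ be one of the $E_i$, with valuation $\nu$. This valuation is nonzero on some character, since its centre is not in $T$. After a monomial change of coordinates we have $\nu(z_1)=e>0$, and $\nu(z_j)=0$ for $j>1$.

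\begin{lem}\label{lem!shape}
There is an irreducible $W\in\CC[z_2^{\pm1},\ldots,z_N^{\pm1}]$ such that, for any $f_j$ in this ring,
\begin{equation}\label{eq!nu}
\nu\Big(\sum_jf_jz_1^j\Big)=\min_j\,(ej+\ord_Wf_j).
\end{equation}
\end{lem}

\begin{proof}
Let $Z\subseteq(\CC^\times)^{N-1}$ be the closure of the image of $E$ under $(z_2,\ldots,z_N)$, and let $c$ be its codimension. If $c=0$ then $\Omega$ has a nonzero residue along $E$, which is impossible. So $c\geq1$.

At the generic point of $Z$, choose generators $s_1,\ldots,s_c$ of the maximal ideal, and lifts $q_1,\ldots,q_{N-1-c}$ of a transcendence basis of $\CC(Z)$. Up to a unit at $E$ we have $\Omega=s_1\cdots s_c\,\eta$, where
\[ \eta=d\log z_1\wedge d\log s_1\wedge\cdots\wedge d\log s_c\wedge dq_1\wedge\cdots\wedge dq_{N-1-c}. \]
The form $\eta$ has at most a simple pole along $E$, while $\Omega$ has order zero. Hence $c=1$ and $\nu(s_1)=1$, and $\eta$ does have a pole.

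Take $s_1=W$ to be the equation of $Z$. The function $\xi=z_1/W^e$ is a unit at $E$, and the residue of $\eta$ is $\pm d\log\xi\wedge dq_1\wedge\cdots\wedge dq_{N-2}$. As this is nonzero, $\xi|_E$ is transcendental over $\CC(Z)$. So the terms of least value in $\sum f_jW^{ej}\xi^j$ cannot cancel, which gives \eqref{eq!nu}.
\end{proof}

{\bf The Cox ring.}
Write $\nu_i$ and $W_i$ for the valuation and the Laurent polynomial attached to $E_i$. With new variables $x_1,\ldots,x_n$, we define the $\ZZ^n$-graded ring
\[ R(U,T)=\bigoplus_{d\in\ZZ^n}H^0\Big(U,\mathcal O\Big(\sum d_iE_i\Big)\Big)\,x^d\ \subseteq\ \CC[T]\big[x_1^{\pm1},\ldots,x_n^{\pm1}\big]. \]
Its part of degree zero is $A$. The $E_i$ generate the class group of $U$, but we do not divide by the relations between them.

\begin{prop}\label{prop!seed}
The ring $R(U,T)$ is an LPA with Laurent coefficients and initial cluster $x_1,\ldots,x_n$. If $A$ is factorial, then $A$ is itself an LPA with Laurent coefficients, and its initial Laurent ring is $\CC[T]$.
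\end{prop}

\begin{proof}
Put $a_j=z_j\prod_ix_i^{-\nu_i(z_j)}$ and $S=\CC[a_1^{\pm1},\ldots,a_N^{\pm1}]$. Then $\CC[T][x^{\pm1}]=S[x^{\pm1}]$. In the coordinates $(a,x)$, the monomial $z^mx^d$ has degree $\nu_i(z^m)+d_i$ in $x_i$.

In particular $W_i$ is an irreducible element of $S[x^{\pm1}]$ which does not involve $x_i$. Multiply it by a Laurent monomial in the other $x_j$ to get a polynomial $F_i$ which is divisible by none of them. This defines a seed.

A homogeneous element $fx^d$ lies in $R(U,T)$ if and only if $\nu_i(f)+d_i\geq0$ for all $i$. By \eqref{eq!nu}, these are the divisibility conditions of Theorem~\ref{thm!fei}$(a)$. The $F_i$ are homogeneous, so those conditions can be checked one degree at a time. Hence $R(U,T)$ is the LPA of our seed.

Now suppose that $A$ is factorial, and this time let $x_i\in A$ be an equation for $E_i$. Then $\CC[T]=A[1/x_1\cdots x_n]$. Its unit group is the direct product of $A^\times$ and the free abelian group on the $x_i$. So a basis $a_1,\ldots,a_r$ of $A^\times/\CC^\times$, together with the $x_i$, is a system of coordinates on $T$. We have $\nu_i(a_j)=0$ and $\nu_i(x_j)=\delta_{ij}$. Normalising the $W_i$ as before gives a seed over $\CC[a_1^{\pm1},\ldots,a_r^{\pm1}]$. By \eqref{eq!nu} and Theorem~\ref{thm!fei}$(a)$, its LPA is $\{f\in\CC[T]:\nu_i(f)\geq0\text{ for all }i\}=A$.
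\end{proof}

\section{The characterisation of finite type}

\subsection{From LPAs to log Calabi--Yau varieties}\label{sec!converse}

Let $T$ and $T'$ be tori with the same function field and with proportional invariant volume forms. The divisors along which the volume form of a torus has a pole are exactly its toric divisors \cite[Section~1]{ghk}. So $T$ and $T'$ have the same Gauss valuations with rational weights.

The weights for $T'$ are the values of the coordinates of $T'$, which depend continuously on the weights for $T$. The same is true with the two tori exchanged. By continuity, $T$ and $T'$ have the same Gauss valuations, and the resulting bijection between their weight spaces is a homeomorphism.

\begin{lem}\label{lem!convex}
Let $z$ be a unit of $\CC[T']$, and let $f\in\CC[T']$ be nonzero. If $v(f)=v(z)$ on a nonempty open set of Gauss valuations $v$, then $v(f)\leq v(z)$ for all of them.
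\end{lem}

\begin{proof}
As a function of the weights for $T'$, the difference $v(f)-v(z)$ is concave. It vanishes on an open set, so it is nowhere positive.
\end{proof}

\begin{prop}\label{prop!converse}
Let $\cU$ be a finite type LPA with Laurent coefficients. Then $U=\Spec\cU$ is a factorial maximal affine log Calabi--Yau variety, and every open torus in $U$ is a cluster torus.
\end{prop}

\begin{proof}
Let $T$ be the initial torus, of dimension $N=r+n$, with volume form $\Omega$. Mutation preserves $\Omega$ up to sign. Order $\ZZ^N$ by a weight $w$ whose coordinates are linearly independent over $\QQ$. For a nonzero $f\in\cU$, Lemma~\ref{lem!cover} gives a cluster monomial $z_f$ with the same least exponent. The functions $f$ and $z_f$ have the same value at all weights near $w$. By Lemma~\ref{lem!convex},
\begin{equation}\label{eq!newton}
v(f)\leq v(z_f)\quad\text{for every Gauss valuation }v.
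\end{equation}

{\bf Finite generation.}
By \eqref{eq!newton}, the Newton polytope of $z_f$ lies in that of $f$. Subtracting a suitable multiple of $z_f$ from $f$ raises the least exponent without leaving this polytope. So $f$ is a linear combination of cluster monomials, and $\cU$ is finitely generated. It is factorial by Theorem~\ref{thm!fei}$(b)$.

{\bf The log Calabi--Yau property.}
The generic point of each component $\{x_i=0\}$ of $U\setminus T$ lies in an adjacent cluster torus, by Theorem~\ref{thm!fei}$(c)$. Hence $\Omega$ generates the canonical sheaf. Conditions (i) and (ii) and maximality hold because they hold for $T$.

A divisor along which $\Omega$ has a pole is a nontrivial Gauss valuation. By Lemma~\ref{lem!cover}, applied to an order refining its weight, it is negative on some element of $\cU$. So it has no centre on $U$, and $U$ is canonical.

{\bf The open tori.}
Let $T'\subseteq U$ be an open torus. Since $\cU$ is factorial, $T'=\{f\neq0\}$ for some $f\in\cU$. Then $f$ is a unit on $T'$, so Lemma~\ref{lem!convex} gives the reverse of \eqref{eq!newton}. Write $z_f=a^cy^b$. As a Laurent polynomial in $a$ and $y$, the function $f$ has the same Newton polytope as $z_f$. It is therefore a constant multiple of $z_f$.

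The unit group of $\cU[1/f]$ modulo $\CC^\times$ now has rank $r+\#\{i:b_i>0\}$. This rank is $N$, so every $b_i$ is positive. Hence $T'$ is the torus of the cluster $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm!main}}

The last assertion of the theorem is Proposition~\ref{prop!converse}. We write $A=\CC[U]$ and $R=R(U,T)$.

{\bf $(1)$ implies $(2)$.}
Every boundary divisor $v$ is positive on some nonzero element of $A$, as otherwise $-v$ would be a nonzero degree function. By Theorem~\ref{thm!torus} there is an open torus $T$. By Corollary~\ref{cor!degree}, the ring $A\subseteq\CC[T]$ has property (V).

Take $f$ as in Lemma~\ref{lem!runge}. An affine line gives a homomorphism $A\to\CC[t]$ whose image is not contained in $\CC$. Applying the lemma with $\nu=-\deg_t$ shows that this homomorphism kills $f$. So all affine lines lie in $\{f=0\}$.

{\bf $(2)$ implies $(3)$.}
Suppose that $R$ has infinite type, and let $f\in A$ be nonzero. We shall find an affine line which is not contained in $\{f=0\}$. As $R$ is factorial, some cluster variable $y$ does not divide $f$. Let $\varphi_y\colon R\to k[t]$ be the map of Lemma~\ref{lem!line}, so that $\varphi_y(f)\neq0$.

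We first check that $\varphi_y$ is nonzero on every graded piece $R_d$. Otherwise $y$ divides all of $R_d\neq0$, so $y$ is homogeneous. It is not a unit, so it is a section with a nonzero divisor of zeros on $U$. This divisor would be fixed in the linear system $|\sum d_iE_i|$, which is impossible on an affine variety.

Next we check that $\varphi_y(A)\not\subseteq k$. Suppose otherwise, and let $h\in R_d$. Choose $h'\in R_{-d}$ with $\varphi_y(h')\neq0$. Then $\varphi_y(h)\varphi_y(h')\in k$, so $\varphi_y(h)\in k$. This gives $\varphi_y(R)\subseteq k$, contrary to Lemma~\ref{lem!line}.

Finally, $\varphi_y(A)\subseteq B[t]$ for a finitely generated $\CC$-subalgebra $B\subseteq k$. Evaluating at a general point of $\Spec B$ gives the affine line that we need.

{\bf $(3)$ implies $(1)$.}
By Corollary~\ref{cor!degree}, it is enough to prove (V) for $A\subseteq\CC[T]$. Suppose that it fails at $w$, and consider the semigroup
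\[ P=\{(d,v_w(f)):0\neq fx^d\in R\}\subseteq\ZZ^n\times\RR. \]
It maps onto $\ZZ^n$, and it contains no element $(0,c)$ with $c>0$.

The convex cone generated by $P$ does not contain $(0,1)$ either. Indeed, the vectors $d$ are integral, so a positive combination equal to $(0,1)$ could be perturbed to a positive rational combination of the form $(0,c)$ with $c>0$.

Hence there is a nonzero linear form $\ell(d)+\lambda c$, with $\lambda\geq0$, which is nonpositive on $P$. As $P$ maps onto $\ZZ^n$ we have $\lambda\neq0$, and we may take $\lambda=1$. In the coordinates $(z,x)$, the Gauss valuation with weight $(w,\ell)$ is nonpositive on the nonzero homogeneous elements of $R$, and hence on all nonzero elements. So $R$ does not have property (V). This contradicts Proposition~\ref{prop!finite}.

{\bf The factorial case.}
Suppose that (1) holds. Then $U$ contains a torus, and $A$ is an LPA by Proposition~\ref{prop!seed}. It has finite type by Corollary~\ref{cor!degree} and Proposition~\ref{prop!finite}. The same two results show that (4) implies (1).

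Proposition~\ref{prop!converse} shows that (4) implies (5). If (5) holds, then $A$ is an LPA by Proposition~\ref{prop!seed}. Every cluster variable defines a component of the complement of an open torus, so there are finitely many up to units. This is (4). \qed

\section{Applications}

{\bf Subvarieties and covers.}
The first application gives finite type LPAs in situations where no seed is available.

\begin{cor}
Suppose that $U$ satisfies conditions $(1)$--$(3)$ of Theorem~{\rm\ref{thm!main}}. There is a nonzero $f\in\CC[U]$ with the following property. If $V$ is a maximal affine log Calabi--Yau variety, and $\pi\colon V\to U$ is a finite morphism with $\pi^*f\neq0$, then $V$ satisfies these conditions too. In particular $V$ is rational, and $\CC[V]$ is a finite type LPA if it is factorial.

When $\CC[U]$ is a finite type LPA, we can take $f$ to be the product of the cluster variables.
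\end{cor}

\begin{proof}
Take $f$ as in Lemma~\ref{lem!runge} or Proposition~\ref{prop!finite}, and let $\delta$ be a degree function on $\CC[V]$. By Lemma~\ref{lem!runge}, the valuation ring of $-\delta$ contains $\pi^*\CC[U]$. It therefore contains the integral extension $\CC[V]$. So $\delta=0$.
\end{proof}

{\bf Specialisation.}
Under specialisation, exchange polynomials may factorise or acquire common factors, and this changes the mutations. Finite type nevertheless persists.

\begin{cor}\label{cor!special}
Let $F_1,\ldots,F_n$ be the exchange polynomials of a finite type seed over $S$. Let $S\to S'$ be a homomorphism of unique factorisation domains under which their images $\overline F_i$ are nonzero. Then every seed $G_1,\ldots,G_n$ over $S'$ with $G_i\mid\overline F_i$ has finite type.
\end{cor}

\begin{proof}
Let $\mathfrak p$ be the kernel of $S\to S'$, and let $\mathcal O$ be a valuation ring of $\Frac S$ which dominates $S_{\mathfrak p}$. Given $w\neq0$, take a nonzero $f$ in the first LPA with $v_w(f)>0$. Scale $f$ so that its coefficients lie in $\mathcal O$ and one of them is a unit.

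Each $F_i$ has a coefficient which is a unit of $\mathcal O$. By Gauss's lemma, the divisibilities of Theorem~\ref{thm!fei}$(a)$ hold for $f$ over $\mathcal O$, and so they hold over its residue field. For Laurent polynomials with a fixed support, divisibility by powers of the $\overline F_i$ is a linear condition defined over $\Frac(S/\mathfrak p)$. There is therefore a nonzero solution over that field whose support lies in the support of $f$.

Clearing denominators gives an element of the second LPA with $v_w>0$. Now apply Proposition~\ref{prop!finite}.
\end{proof}

\begin{eg}
We can now recover Daisey's theorem \cite{d1} that linear seeds have finite type. By Corollary~\ref{cor!special} it is enough to treat $F_i=b_i+\sum_{j\neq i}c_{ij}x_j$ over $\ZZ[b,c]$. Put $y_i=F_i/x_i\in\cU$ and $c_{ii}=0$.

Let $w\neq0$. If some $w_i$ is positive, then $v_w(x_i)>0$. Otherwise let $\mu=\min_i w_i<0$ and $I=\{i:w_i=\mu\}$. The entries of the matrix $M=(\delta_{ij}y_i-c_{ij})_{i,j\in I}$ have $v_w\geq0$. The entries of $M\cdot(x_j)_{j\in I}$ are $b_i+\sum_{j\notin I}c_{ij}x_j$, and they have $v_w>\mu$. By Cramer's rule, $v_w(\det M)>0$. The determinant is nonzero, because its coefficient of $\prod_{i\in I}b_i$ is $\prod_{i\in I}x_i^{-1}$. So (V) holds.
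\end{eg}

{\bf Integer points.}
Gunawan and Muller \cite{gm} proved that a finite type cluster algebra has finitely many positive integral friezes. The archimedean form of Lemma~\ref{lem!runge} extends this to LPAs, with no assumption of positivity.

\begin{cor}
Let $\cU$ be a finite type LPA over $S$. A homomorphism $S\to\ZZ$ has only finitely many extensions $\pi\colon\cU\to\ZZ$ which are nonzero on every cluster variable.
\end{cor}

\begin{proof}
Fix representatives for the cluster variables. By the proof of Proposition~\ref{prop!finite} and compactness, there is $c>0$ such that, for every $w$, some representative $y$ has $v_w(y)\geq c\|w\|$. Taking $w_i=-\log|\pi(x_i)|$ gives
\[ 1\leq|\pi(y)|\leq Ce^{-c\|w\|}, \]
where $C$ does not depend on the extension $\pi$. So the nonzero integers $\pi(x_i)$ are bounded, and they determine $\pi$.
\end{proof}

{\bf The Cayley plane.}
Let $U$ be the affine cone over the Cayley plane with the twelve frozen hyperplanes of \cite{dd} removed. By \cite[Theorem~5.4]{dd}, its coordinate ring is an LPA with $264$ seeds and $32$ cluster variables. Our results show that both numbers are invariants of the variety. It contains exactly $264$ open tori, and the closure of the union of its affine lines consists of the $32$ divisors on which a cluster variable vanishes.

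{\bf Two questions.}
Theorem~\ref{thm!torus} uses only divisorial valuations, whereas condition (1) of Theorem~\ref{thm!main} involves real ones. Does every LPA of infinite type have a nonzero degree function with integer values?

We have also had to assume a torus in condition (2). If the affine lines in a maximal affine log Calabi--Yau variety are not Zariski dense, must some finite log Calabi--Yau cover satisfy the conditions of Theorem~\ref{thm!main}?

\end{document}
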